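# Elastic energy and the $H^{-2}$ norm of curvature: the Lewicka–Mahadevan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewicka and Mahadevan asked whether the least nonlinear elastic energy of a prestrained body is equivalent to a power of the $H^{-2}$ norm of its Riemann curvature. On simply connected three-dimensional bodies, we prove that the energy is equivalent to the square of this norm, uniformly over elliptic metrics bounded in $H^2$. The hypothesis is sharp: both inequalities fail along smooth metrics that converge to the Euclidean metric in every $C^{1,\alpha}$, $\alpha<1$, and every $W^{2,q}$, $q<2$. The equivalence extends to all dimensions, all growth exponents $1<p<\infty$, and spherical and hyperbolic ambient spaces.

## 1. Introduction

### The problem and previous results

A body $\Omega\subset\mathbb R^n$ prestrained by a metric $g$ has elastic energy
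$$\mathcal E_g(v)=\int_\Omega W(\nabla v\,g^{-1/2})\,dx,$$
where $W$ vanishes exactly on $SO(n)$. Lewicka and Mahadevan [LM, §3.2] asked for a proof that $\inf\mathcal E_g$ is equivalent to a power of $\|R(g)\|_{H^{-2}}$, with constants independent of $g$. Here $R(g)=(R_{ijkl})$ is the Riemann tensor. (The power printed in the arXiv version of [LM] is $1/2$. For quadratic $W$ the appropriate power is $2$, as in [KM].)

The following results were known.

* The infimum is positive when $R(g)\not\equiv0$, by Lewicka–Pakzad [LP]. Kupferman–Maor–Shachar [KMS] proved positivity whenever there is no orientation-preserving isometric immersion, also for curved ambient spaces.
* Kupferman–Shamai [KS] obtained lower bounds for surfaces and for positively curved bodies.
* Curvature governs the asymptotic energy of thin plates [LRR, LL, L], and of small balls and thin tubes [MS, KrM1, KrM2].
* The closest result is that of Kupferman–Maor [KM], who proved a *linearized* version of the conjecture. For metrics $g_\varepsilon=s+\varepsilon h+o(\varepsilon)$ tending to the ambient metric $s$, they bound the minimum of the $\Gamma$-limit from below by the squared $H^{-2}$ norm of a linearized curvature. Their bound is two-sided for simply connected bodies when $s$ has constant nonnegative curvature, or is a small perturbation of such a metric.

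We treat the nonlinear problem, with no limit taken and no smallness assumption on $g$.

### Setting

Let $n\ge2$, $1<p<\infty$ and $p'=p/(p-1)$. Except in Theorem 3, assume
$$n/2<q<\infty,\qquad q\ge p'. \tag{1}$$

The body $M$ is a connected, relatively compact open set with Lipschitz (possibly empty) boundary in a smooth oriented Riemannian $n$-manifold. The background metric $g_0$ serves only to define norms, and $W^{-2,p}=(W_0^{2,p'})^*$. Put
$$\mathcal G(\Lambda)=\{g:\ \|g\|_{W^{2,q}(M)}\le\Lambda,\ \ g\ge\Lambda^{-1}g_0\}.$$

The ambient space $(N,s)$ is a smooth oriented $n$-manifold. It is either closed or the complete simply connected space $N_\kappa$ of constant curvature $\kappa\in\mathbb R$. For $v\in W^{1,p}(U;N)$ set
$$e(v;U)=\|\operatorname{dist}(dv,SO(g,s))\|_{L^p(U)},\qquad e(g)=\inf_v e(v;M).$$
Here $SO(g,s)$ denotes the orientation-preserving linear isometries between the tangent spaces. Finally, put
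$$R_\kappa(g)=R(g)-\kappa\,g\wedge g,\qquad (g\wedge g)_{ijkl}=g_{ik}g_{jl}-g_{il}g_{jk}.$$

### New results

**Theorem 1.** *Let $N=N_\kappa$. There is $C=C(M,g_0,\kappa,p,q,\Lambda)$ such that every $g\in\mathcal G(\Lambda)$ satisfies*
$$\|R_\kappa(g)\|_{W^{-2,p}(M)}\le C\,e(g).$$
*If $M$ is simply connected, then also*
$$e(g)\le C\,\|R_\kappa(g)\|_{W^{-2,p}(M)}.$$

The second inequality needs a topological hypothesis. A flat annulus with nontrivial holonomy has positive energy in $\mathbb R^2$, by [KMS].

**Corollary 2.** *Let $\Omega\subset\mathbb R^n$ be a bounded, simply connected Lipschitz domain, and let $p=2$. Let $W:\mathbb R^{n\times n}\to[0,\infty]$ be Borel and locally bounded on $\{\det>0\}$. Assume $W\ge c\operatorname{dist}^2(\cdot,SO(n))$ everywhere and $W\le c^{-1}\operatorname{dist}^2(\cdot,SO(n))$ near $SO(n)$. Then, with $C=C(\Omega,W,q,\Lambda)$,*
$$C^{-1}\|R(g)\|_{H^{-2}(\Omega)}^2\le\inf\mathcal E_g\le C\|R(g)\|^2_{H^{-2}(\Omega)}\qquad\text{for all }g\in\mathcal G(\Lambda).$$

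The dependence on $\Lambda$ cannot be removed.

**Theorem 3.** *Let $M=\Omega\subset\mathbb R^n$ be any bounded Lipschitz domain, and let $N=\mathbb R^n$.*

*(a) There are smooth metrics $g_j,\tilde g_j$, converging to $I$ in $C^{1,\alpha}(\overline\Omega)$ for all $\alpha<1$ and in $W^{2,q}(\Omega)$ for all $1\le q<p'$, such that*
$$\frac{e(g_j)}{\|R(g_j)\|_{W^{-2,p}}}\to0,\qquad \frac{\|R(\tilde g_j)\|_{W^{-2,p}}}{e(\tilde g_j)}\to0.$$

*(b) If $1\le q<n/2$, the first limit also holds along some smooth metrics converging to $I$ uniformly and in $W^{2,q}$.*

This settles the problem in its original setting $n=3$, $p=2$. Constants entirely independent of $g$ do not exist. For uniformly elliptic metrics on a simply connected body, the equivalence holds uniformly on bounded sets of $W^{2,q}$ **if and only if** $q\ge2$. For general $n$ and $p$, condition (1) is sharp except possibly at $q=n/2$, which we do not treat.

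When the ambient curvature varies, it must be compared with $R(g)$ through a map. We then obtain a two-sided estimate locally and a lower bound globally.

**Theorem 4.** *Let $N$ be closed. The following hold uniformly for $g\in\mathcal G(\Lambda)$.*

*(a) Every point of $\overline M$ has a neighbourhood whose intersection $U$ with $M$ satisfies*
$$\inf_v e(v;U)\asymp\inf_\xi\|R(g)-u_\xi^*R(s)\|_{W^{-2,p}(U)}.$$
*Here $\xi$ ranges over the oriented orthonormal frames of $N$, and $u_\xi$ are the immersions constructed in Proposition 9.*

*(b) If $e(v;M)$ is sufficiently small, there is an orientation-preserving immersion $u$ with $\|u\|_{W^{3,q}(M)}\le C$ and*
$$\|v-u\|_{W^{1,p}(M)}+\|R(g)-u^*R(s)\|_{W^{-2,p}(M)}\le C\,e(v;M).$$

Conti, Dolzmann and Müller [CDM] recently proved such an approximation with a uniform $W^{2,m}$ bound, for a fixed smooth metric. In the small-energy regime, part (b) adds a third derivative, uniformity in $g$, and the curvature estimate.

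Our last result concerns thin bodies. Let $S$ be a compact, simply connected submanifold of positive codimension, with smooth or empty boundary, in a smooth oriented Riemannian $n$-manifold. Let $S_h$ be its normal tube of radius $h$, and set
$$E_h=\inf_{v:S_h\to\mathbb R^n}\frac1{|S_h|}\int_{S_h}\operatorname{dist}^2(dv,SO(g,I)).$$

**Corollary 5.** *Let $m\ge1$, and suppose $\nabla^iR=0$ on $S$ for $0\le i<m$. Then $E_h\le Ch^{2m+4}$ for small $h$. If $\nabla^mR\not\equiv0$ on $S$, then also $E_h\ge ch^{2m+4}$.*

This extends the higher-order scaling laws for plates [LL, L] to every dimension and codimension. It also answers Open Question 2 of [MS] for simply connected $S$: their necessary condition $R|_S=0$ for $E_h=o(h^4)$ is sufficient.

### Method

The idea comes from the analysis of thin films by Lewicka and Lučić [LL, §§5–7], which builds on [LRR]. They apply geometric rigidity relative to a corrected immersion, and then project away the part of the strain that displacements can remove. The remainder contains the curvature.

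We do this without a small thickness. A Saint-Venant operator (Lemma 6) replaces their projection on Legendre polynomials. A nonlinear fixed point (Proposition 8) replaces their Taylor-expanded corrector. The fixed point leaves no additive error, which is why the estimates are non-asymptotic.

## 2. Preliminaries

Let $\mathcal D_\ell$ be the class of open sets $U\subset\mathbb R^n$ that have centroid $0$, have diameter at most $\ell$, and are star-shaped with respect to a ball of radius $1/\ell$. These sets are uniformly Lipschitz and uniformly bi-Lipschitz to a ball. Their extension, Sobolev and Poincaré constants are therefore uniform.

By (1), $W^{2,q}$ is an algebra, and
$$W^{2,q}\subset W^{1,2q}\subset C^{0,\alpha_0},\qquad \alpha_0=1-\frac n{2q}.$$

We use three published results, each with constants uniform on $\mathcal D_\ell$.

**Rigidity** ([FJM, Theorem 3.1]; [CS, §2.4] for $r\ne2$). For $1<r<\infty$ and $y\in W^{1,r}(U;\mathbb R^n)$, there is $Q\in SO(n)$ with
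$$\|\nabla y-Q\|_r\le C\|\operatorname{dist}(\nabla y,SO(n))\|_r. \tag{2}$$
The constant is uniform because the passage from cubes to $U$ uses only a Whitney covering and a weighted Poincaré inequality that is stable under bi-Lipschitz maps.

**Poincaré operators** [CM, §3]. There is a linear operator $T$ that lowers the degree of differential forms by one and satisfies $dT+Td=\mathrm{id}$ on $1$-forms. It is bounded from $W^{j,r}(U)$ to $W^{j+1,r}(U)$ for all $j\in\mathbb Z$ and $1<r<\infty$. The bounds are uniform because, up to translation, $T$ is the restriction of one pseudodifferential operator of order $-1$ on $\mathbb R^n$.

**Pointwise Sobolev inequality** [H]. For $\psi\in W^{1,p}(U)$ and $x,y$ outside a null set,
$$|\psi(x)-\psi(y)|\le C|x-y|\big(\mathcal M|\nabla\psi|(x)+\mathcal M|\nabla\psi|(y)\big). \tag{3}$$
Here $\mathcal M$ is the maximal function of the extension by zero.

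In coordinates,
$$R(g)=Lg+g^{-1}*\nabla g*\nabla g,$$
where $*$ denotes contractions with constant coefficients and
$$(Lk)_{abij}=\tfrac12\big(\partial_b\partial_ik_{aj}+\partial_a\partial_jk_{bi}-\partial_a\partial_ik_{bj}-\partial_b\partial_jk_{ai}\big).$$
Directly from this formula,
$$L(\operatorname{sym}\nabla z)=0,\qquad \|Lk\|_{W^{-2,p}}\le C\|k\|_p. \tag{4}$$

Call a vector field $z$ *normalized* if $\int_Uz=0$ and $\int_U\nabla z$ is symmetric.

The next lemma is a version of the Cesàro–Volterra formula. See [CH] for general operators of this kind.

**Lemma 6.** *For $U\in\mathcal D_\ell$ there is a linear map $A$ from symmetric $W^{2,q}$ matrix fields to normalized vector fields such that*
$$\|Ak\|_{W^{3,q}}\le C\|k\|_{W^{2,q}},\qquad \|k-\operatorname{sym}\nabla Ak\|_p\le C\|Lk\|_{W^{-2,p}}.$$

*Proof.* Define
$$\omega_{ab}=(\partial_bk_{aj}-\partial_ak_{bj})\,dx^j,\qquad S_{ab}=T\omega_{ab},\qquad \eta_{ab}=Td\omega_{ab}.$$
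Then $S$ is skew-symmetric and $dS_{ab}=\omega_{ab}-\eta_{ab}$. Since $(d\omega_{ab})_{ij}=2(Lk)_{abij}$, we have $\|\eta\|_{W^{-1,p}}\le C\|Lk\|_{W^{-2,p}}$.

Put $\beta_a=(k_{ab}+S_{ab})\,dx^b$. The symmetry of $k$ gives $\omega_{ab}\wedge dx^b=-d(k_{ab}\,dx^b)$, and hence $d\beta_a=-\eta_{ab}\wedge dx^b$.

Set $(Ak)_a=T\beta_a$. The mapping properties of $T$ give the first estimate. Moreover,
$$d(Ak)_a=(k_{ab}+S_{ab})\,dx^b+T(\eta_{ab}\wedge dx^b).$$
Taking symmetric parts gives the second estimate. Finally, subtract an infinitesimal rigid motion to normalize $Ak$. ∎

**Lemma 7.** *Let $U\in\mathcal D_\ell$, and let $g,h\ge\Lambda^{-1}I$ have $W^{2,q}(U)$ norms at most $\Lambda$. Put $\sigma=\|\nabla g\|_{W^{1,q}}+\|\nabla h\|_{W^{1,q}}$. Then*
$$\|R(g)-R(h)-L(g-h)\|_{W^{-2,p}}\le C(\Lambda)\,\sigma\,\|g-h\|_p.$$

*Proof.* Let $k=g-h$. The expression on the left has the form $a*k+b*\nabla k$. Here $|a|\le C|\nabla g|^2$ and $b=h^{-1}*\nabla g+h^{-1}*\nabla h$. Since $W^{1,q}\subset L^{2q}$,
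$$\|a\|_q+\|\nabla b\|_q+\|b\|_{2q}\le C\sigma.$$

Define $1/r_1=1/p'-1/q\ge0$ and $1/r_2=1/p'-1/(2q)$. Because $1/q<2/n$, the space $W^{2,p'}_0$ embeds in $L^{r_1}$ and in $W^{1,r_2}$. Pair with a test field $\phi$ and integrate the second term by parts. The result is at most
$$C\|k\|_p\Big((\|a\|_q+\|\nabla b\|_q)\|\phi\|_{r_1}+\|b\|_{2q}\|\nabla\phi\|_{r_2}\Big)\le C\sigma\|k\|_p\|\phi\|_{W^{2,p'}}.\qquad∎$$

## 3. The corrected immersion

In coordinates, the density defining $e(v;U)$ is $\operatorname{dist}\big(s(v)^{1/2}\nabla v\,g^{-1/2},SO(n)\big)$.

**Proposition 8.** *Given $\ell$ and $K$, there are $\delta_0,C>0$ with the following property. Let $U\in\mathcal D_\ell$ and $\delta\le\delta_0$. Let $g$ be a metric on $U$ and $s$ a smooth metric on $\mathbb R^n$, with*
$$\|g-I\|_{W^{2,q}(U)}\le\delta,\qquad\|s-I\|_{C^3(\mathbb R^n)}\le\delta.$$
*Then there is a map $u=\mathrm{id}+w$, determined by $(U,g,s)$, with $\|w\|_{W^{3,q}}\le C\delta$, such that $k=g-u^*s$ satisfies the following.*

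*(a) $e(u;U)\asymp\|k\|_p\asymp\|R(g)-u^*R(s)\|_{W^{-2,p}}$.*

*(b) Suppose that $|\nabla v|\le K$, that $v-\mathrm{id}$ is normalized, and that the mean of $\nabla v$ is within $1/2$ of $I$. Then*
$$\|k\|_p+\|v-u\|_{W^{1,p}}\le C\,e(v;U).$$

*Proof.* **Construction.** Write $(\mathrm{id}+w)^*s=I+2\operatorname{sym}\nabla w+\Psi(w)$, where
$$\Psi(w)=\nabla w^T\nabla w+(I+\nabla w)^T\big(s\circ(\mathrm{id}+w)-I\big)(I+\nabla w).$$
On the ball of radius $t\le1$ in $W^{3,q}$, the algebra property and the chain rule give
$$\|\Psi(w)\|_{W^{2,q}}\le C(t^2+\delta),\qquad\|\Psi(w)-\Psi(w')\|_{W^{2,q}}\le C(t+\delta)\|w-w'\|_{W^{3,q}}.$$
Hence, for suitable $C_1$ and small $\delta$, the map
$$w\mapsto\tfrac12A\big(g-I-\Psi(w)\big)$$
is a contraction of the ball of radius $C_1\delta$. Let $w$ be its fixed point, which is normalized.

With $k_0=g-I-\Psi(w)$, we have $k=k_0-\operatorname{sym}\nabla Ak_0$, so $Lk=Lk_0$. Lemma 6 and the bound on $w$ give
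$$\|k\|_p\le C\|Lk\|_{W^{-2,p}},\qquad\|k\|_\infty\le C\delta. \tag{5}$$

**Proof of (a).** The identity $R(u^*s)=u^*R(s)$ holds by smooth approximation of $u$ in $W^{3,q}$. By Lemma 7,
$$\|R(g)-u^*R(s)-Lk\|_{W^{-2,p}}\le C\delta\|k\|_p.$$
Together with (4) and (5), this proves the second equivalence for small $\delta$.

The matrix $F_0=s(u)^{1/2}\nabla u\,g^{-1/2}$ satisfies $F_0=I+O(\delta)$ and $F_0^TF_0=I-g^{-1/2}kg^{-1/2}$. Its polar factor $Q_0\in SO(n)$ therefore satisfies
$$|Q_0-I|\le C\delta,\qquad\operatorname{dist}(F_0,SO(n))=|F_0-Q_0|\asymp|k|. \tag{6}$$
This proves the first equivalence.

**Proof of (b), step 1: rigidity relative to $u$.** Put
$$z=v-u,\qquad F=s(v)^{1/2}\nabla v\,g^{-1/2},\qquad f=\operatorname{dist}(F,SO(n)).$$
Then $z$ is normalized and $\|f\|_\infty\le C$. Also
$$F-F_0=\nabla z+O(\delta|z|+\delta|\nabla z|).$$
Multiplying by $Q_0^T$ and using (6), we obtain
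$$\operatorname{dist}(I+\nabla z,SO(n))\le f+C\big(|k|+\delta|z|+\delta|\nabla z|\big).$$

Apply (2) to $\mathrm{id}+z$ with $r\in\{p,2p\}$. The mean $\bar F$ of $I+\nabla z$ is symmetric and positive definite, so $I$ is its nearest rotation. The rotation $Q$ in (2) thus satisfies
$$|Q-I|\le2|Q-\bar F|\le C\|I+\nabla z-Q\|_r.$$
Using Poincaré's inequality and absorbing the terms containing $\delta$, we get
$$\|z\|_{W^{1,r}}\le C(\|f\|_r+\|k\|_r),\qquad r\in\{p,2p\}. \tag{7}$$
The case $r=2p$ gives
$$\big\||\nabla z|^2\big\|_p\le C\big(\|f\|_\infty\|f\|_p+\|k\|_\infty\|k\|_p\big)\le C\|f\|_p+C\delta\|k\|_p. \tag{8}$$

**Step 2: removing the displacement.** Since $F$ is bounded, $|v^*s-g|\le Cf$. On the other hand,
$$v^*s=u^*s+2\operatorname{sym}\nabla z+O\big(|\nabla z|^2+\delta|z|+\delta|\nabla z|\big).$$
By (7) and (8), it follows that
$$\|k-2\operatorname{sym}\nabla z\|_p\le C\|f\|_p+C\delta\|k\|_p.$$
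Now (5) and (4) yield
$$\|k\|_p\le C\|L(k-2\operatorname{sym}\nabla z)\|_{W^{-2,p}}\le C\|f\|_p+C\delta\|k\|_p.$$
For small $\delta$ we conclude that $\|k\|_p\le C\|f\|_p$. Estimate (7) with $r=p$ finishes the proof. ∎

## 4. Localization

We now remove the smallness and Lipschitz assumptions. Constants may depend on the chosen neighbourhoods, but never on $g\in\mathcal G(\Lambda)$.

For maps with values in a compact subset of $N$, norms and differences are taken in a fixed smooth embedding $N\subset\mathbb R^D$. We realize $N_\kappa$ in $\mathbb R^{n+1}$ as a sphere, a sheet of a hyperboloid, or the hyperplane $\{x_0=1\}$. Its group $\mathsf G$ of orientation-preserving isometries then acts linearly, and the position vector is transverse to $N_\kappa$.

A *frame* is an orientation-preserving linear isometry $\xi:\mathbb R^n\to T_yN$. We call $y$ its base point.

**Proposition 9.** *Every point of $\overline M$ has arbitrarily small open neighbourhoods $\widehat U$, independent of $g$, such that $U=\widehat U\cap M$ is a connected Lipschitz domain with the following property. For every $g\in\mathcal G(\Lambda)$ there are orientation-preserving immersions $u_\xi:U\to N$, indexed by frames, such that:*

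1. *The image of $u_\xi$ is within bounded distance of the base point, and $g/2\le u_\xi^*s\le2g$. The $u_\xi$ are bounded in $W^{3,q}$ when the base point ranges over a compact set.*
2. *$e(u_\xi;U)\asymp\|R(g)-u_\xi^*R(s)\|_{W^{-2,p}(U)}$.*
3. *For every $v\in W^{1,p}(U;N)$ there is $\xi$ with $e(u_\xi;U)\le Ce(v;U)$. If $v$ takes values in a compact set $Z$, this $\xi$ can be chosen with base point within bounded distance of $Z$ and with*
$$\|v-u_\xi\|_{W^{1,p}(U)}\le C_Z\,e(v;U).$$
4. *If $N=N_\kappa$, then $u_{\gamma\xi}=\gamma u_\xi$ for $\gamma\in\mathsf G$, and $e(u_\xi;U)\asymp\|R_\kappa(g)\|_{W^{-2,p}(U)}$.*

We call such a set $U$ a *patch*.

*Proof.* **Rescaling the body.** Take oriented coordinates centred at the given point. At an interior point, let $\widehat U$ be the ball of radius $\lambda$. At a boundary point, write $M$ locally as $\{x_n>\psi(x')\}$, with $\psi(0)=0$ and $\operatorname{Lip}\psi\le B$, where $B\ge1$. Take
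$$\widehat U=\{|x'|<\lambda,\ |x_n|<8B\lambda\}.$$
Then $U$ is star-shaped with respect to the ball of radius $\lambda$ about $6B\lambda e_n$.

Change coordinates by $x\mapsto\lambda^{-1}g(0)^{1/2}(x-\bar x)$, where $\bar x$ is the centroid of $U$. Multiply both $g$ and $s$ by $\lambda^{-2}$. The energy density is unchanged, and $\kappa$ becomes $\lambda^2\kappa$. Now $U\in\mathcal D_\ell$, with $\ell$ independent of $\lambda$ and $g$. The bounds on $\nabla^2g$ in $L^q$, on $\nabla g$ in $L^{2q}$, and on $g$ in $C^{0,\alpha_0}$ give
$$\|g-I\|_{W^{2,q}(U)}\le C\lambda^{\alpha_0}.$$
Once $\lambda$ is fixed, the old and new norms are equivalent, uniformly in $g$. We work with the new ones.

**Definition of $u_\xi$.** Let $K_0=K_0(n,\ell)\ge1$ be the constant in (9) below. Put $\varrho=10K_0\ell$ and $K=8\sqrt nK_0$. Fix a small $\delta$ admissible in Proposition 8.

For a frame $\xi$ based at $y$, let $\Phi_\xi=\exp_y\circ\,\xi$. As $\lambda\to0$, we have $\Phi_\xi^*s\to I$ in $C^3(B_{2\varrho})$, uniformly in $\xi$. For small $\lambda$, the map $\Phi_\xi$ is also a $2$-bi-Lipschitz diffeomorphism from $B_{2\varrho}$ onto a geodesic ball.

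Fix $\chi\in C_c^\infty(B_{2\varrho};[0,1])$ equal to $1$ on $B_\varrho$, and put $s_\xi=I+\chi(\Phi_\xi^*s-I)$. For small $\lambda$, Proposition 8 applies to $(U,g,s_\xi)$ and gives a map $\varphi_\xi:U\to B_\varrho$. Set $u_\xi=\Phi_\xi\circ\varphi_\xi$. Statements 1 and 2 follow.

If $N=N_\kappa$, then $s_\xi$ does not depend on $\xi$, which gives the equivariance in statement 4. With $h=u_\xi^*s$, we also have
$$R(g)-u_\xi^*R(s)-R_{\lambda^2\kappa}(g)=\lambda^2\kappa\,(g\wedge g-h\wedge h).$$
The $W^{-2,p}$ norm of the right side is at most $C\lambda^2|\kappa|\,\|g-h\|_p$. For small $\lambda$ it is absorbed by Proposition 8(a). This proves statement 4.

**Truncation.** It remains to prove statement 3. Fix a small $\varepsilon_1>0$. If $e(v;U)\ge\varepsilon_1$, any frame works, based in $Z$ when $Z$ is given. Indeed, $e(u_\xi;U)\le C$ and $\|v-u_\xi\|_{W^{1,p}}\le C_Z(1+e(v;U))$.

Suppose $e(v;U)<\varepsilon_1$. We use Lipschitz truncation, as in [FJM, KMS, KrM1]. Let $f=\operatorname{dist}(dv,SO(g,s))$, so that $|dv|\le C(1+f)$. The set $\Sigma=\{x\in U:\mathcal Mf(x)\le1\}$ satisfies
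$$|U\setminus\Sigma|\le Ce(v;U)^p<|U|.$$
Apply (3) to the functions $\min\{d_N(v,y_i),j\}$, with $\{y_i\}$ countable and dense in $N$ and $j\in\mathbb N$. After removing a null set from $\Sigma$, we obtain
$$d_N(v(x),v(x'))\le K_0|x-x'|\qquad(x,x'\in\Sigma). \tag{9}$$

Extend $v|_\Sigma$ by Kirszbraun's theorem, in normal coordinates centred at a point of $v(\Sigma)$. This gives a $4K_0$-Lipschitz map $\tilde v:U\to N$ equal to $v$ on $\Sigma$. Their differentials agree almost everywhere on $\Sigma$, so $e(\tilde v;U)\le Ce(v;U)$. If $v$ takes values in $Z$, then also
$$\|v-\tilde v\|_{W^{1,p}}\le C_Z\|1+f\|_{L^p(U\setminus\Sigma)}\le C_Z\,e(v;U).$$

**Choice of frame.** Let $y$ minimize $\int_Ud_N^2(y,\tilde v(x))\,dx$. The image of $\tilde v$ has diameter at most $4K_0\ell$, so it lies within distance $8K_0\ell<\varrho$ of $y$. For a frame $\xi$ at $y$, put $\hat v=\Phi_\xi^{-1}\circ\tilde v$. Then $|\nabla\hat v|\le K$, and the first variation in $y$ gives $\int_U\hat v=0$.

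Rotate $\xi$ so that $I$ is a nearest rotation to the mean of $\nabla\hat v$. This mean is then symmetric. By (2), it is within $C(\varepsilon_1+\delta)\le1/2$ of $I$. Proposition 8(b) applies to $\hat v$ and proves statement 3. ∎

## 5. The global estimates

Let $\{V_a\}$ be finitely many patches whose neighbourhoods $\widehat V_a$ cover $\overline M$. Choose nonnegative $\chi_a\in C_c^\infty(\widehat V_a)$ with $\sum\chi_a=1$ on $\overline M$. Multiplying test fields by $\chi_a$ shows that, for any tensor distribution $X$,
$$\|X\|_{W^{-2,p}(M)}\asymp\sum_a\|X\|_{W^{-2,p}(V_a)}. \tag{10}$$
Put $O_a=M\cap\{\chi_a>0\}$.

**Lemma 10.** *Fix a compact set $Z\subset N$, a bound $C_0$, and $0<\eta\le1/2$. Suppose $u_a:V_a\to Z$ satisfy*
$$\|u_a\|_{W^{3,q}}\le C_0,\qquad e(u_a;V_a)\le\varepsilon,\qquad\|u_a-u_b\|_{W^{1,p}(V_a\cap V_b)}\le\varepsilon.$$
*If $\varepsilon$ is sufficiently small, there is an orientation-preserving immersion $u:M\to N$ with*
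$$\|u\|_{W^{3,q}}\le C,\qquad\|u-u_a\|_{W^{1,p}(O_a)}+e(u;M)\le C\varepsilon,\qquad\operatorname{dist}(du,SO(g,s))\le\eta.$$

*Proof.* Let $x\in O_a\cap O_b$. For $t$ below a fixed threshold, $B_t(x)\cap M$ lies in $V_a\cap V_b$ and has volume at least $ct^n$. The maps are uniformly Lipschitz, so
$$|u_a(x)-u_b(x)|\le C(t+t^{-n/p}\varepsilon).$$
Thus $\bar u=\sum\chi_bu_b$ is uniformly close to $Z$ when $\varepsilon$ is small. Let $\pi$ be the smooth nearest-point retraction onto $N$ near $Z$, and set $u=\pi\circ\bar u$. The chain rule gives the $W^{3,q}$ bound.

On $O_a$ we have $\bar u-u_a=\sum_b\chi_b(u_b-u_a)$ and $\pi\circ u_a=u_a$. Hence $\|u-u_a\|_{W^{1,p}(O_a)}\le C\varepsilon$. The energy density is locally Lipschitz in $(u,du)$, so $e(u;M)\le C\varepsilon$.

The density is also bounded in $C^{0,\alpha_0}$. The same averaging argument bounds its supremum by $C(t^{\alpha_0}+t^{-n/p}\varepsilon)$. This is at most $\eta$ if we choose first $t$ and then $\varepsilon$ small. In particular, $du$ is invertible and preserves orientation. ∎

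### Proof of Theorem 1

Put $\rho=\|R_\kappa(g)\|_{W^{-2,p}(M)}$.

**Lower bound.** Statements 3 and 4 of Proposition 9 give $\|R_\kappa(g)\|_{W^{-2,p}(V_a)}\le Ce(v;V_a)$ for every $v$. Summing and using (10), we get $\rho\le Ce(g)$.

**Upper bound.** A constant map shows that $e(g)\le C$, so we may assume that $\rho$ is small.

Fix a finite cover by patches $U_i$ as above. By the Lebesgue number lemma, there is a second such cover $\{V_a\}$ for which $V_a\cup V_b$ lies in some $U_i$ whenever $V_a\cap V_b\ne\emptyset$. Fix one frame, and let $y_i$ and $v_a$ be the corresponding immersions on $U_i$ and $V_a$. They take values in a fixed compact set, and
$$e(y_i;U_i)+e(v_a;V_a)\le C\rho.$$

*Transition isometries.* If $V_a\subset U_i$, apply statement 3 of Proposition 9 to $y_i|_{V_a}$. Since $\mathsf G$ acts transitively on frames, we obtain $\sigma_{ia}$ in a fixed compact subset of $\mathsf G$ with
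$$\|y_i-\sigma_{ia}v_a\|_{W^{1,p}(V_a)}\le C\rho.$$
For each intersecting pair choose $i$ with $V_a\cup V_b\subset U_i$. Set $\gamma_{ab}=\sigma_{ia}^{-1}\sigma_{ib}$ and $\gamma_{ba}=\gamma_{ab}^{-1}$. Then
$$\|v_a-\gamma_{ab}v_b\|_{W^{1,p}(V_a\cap V_b)}\le C\rho. \tag{11}$$

On a nonempty triple intersection, (11) bounds $(\gamma_{ab}\gamma_{bc}-\gamma_{ac})v_c$ by $C\rho$ in $W^{1,p}$. At each point, $v_c,\partial_1v_c,\dots,\partial_nv_c$ form a uniformly nondegenerate basis of $\mathbb R^{n+1}$. The finitely many nonempty triple intersections are fixed open sets. Therefore
$$|\gamma_{ab}\gamma_{bc}-\gamma_{ac}|\le C\rho. \tag{12}$$

*Removing the transitions.* The sets $V_a$ are open and connected, so the canonical map from $M$ to the nerve of this cover is surjective on fundamental groups. The nerve is thus a finite, simply connected complex.

Fix a base vertex and an edge path from it to each vertex $a$. Let $\theta_a$ be the ordered product of the $\gamma$'s along that path. For each edge $ab$, consider the loop formed by the path to $a$, the edge $ab$, and the reversed path to $b$. It can be contracted by finitely many moves across triangles, together with insertions and cancellations of backtracking edges. The number of moves depends only on the cover. By (12), each move changes the product by at most $C\rho$. Hence
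$$|\theta_a\gamma_{ab}\theta_b^{-1}-I|\le C\rho.$$

By (11), the maps $u_a=\theta_av_a$ satisfy the hypotheses of Lemma 10 with $\varepsilon=C\rho$. The resulting map has $e(u;M)\le C\rho$. ∎

### Proof of Corollary 2

The lower bound follows from Theorem 1 and the lower bound on $W$.

For the upper bound, choose $\eta$ so that the quadratic upper bound on $W$ holds within distance $\eta$ of $SO(n)$. If $\rho\le\rho_0$, with $\rho_0$ small, the map just constructed satisfies $\operatorname{dist}(\nabla u\,g^{-1/2},SO(n))\le\eta$ everywhere. So $\mathcal E_g(u)\le C\rho^2$.

If $\rho>\rho_0$, use the identity map. The matrices $g^{-1/2}$ lie in a fixed compact subset of $\{\det>0\}$, so $\mathcal E_g(\mathrm{id})\le C\le C\rho_0^{-2}\rho^2$. ∎

### Proof of Theorem 4

Part (a) follows from statements 2 and 3 of Proposition 9.

For (b), apply statement 3 on each $V_a$ with $Z=N$. This gives maps $u_a$, bounded in $W^{3,q}$, with
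$$e(u_a;V_a)+\|v-u_a\|_{W^{1,p}(V_a)}\le Ce(v;M).$$
Lemma 10 gives an immersion $u$, bounded in $W^{3,q}$, with $\|u-v\|_{W^{1,p}}\le Ce(v;M)$. It also gives $u^*s\in\mathcal G(C)$ and $\|g-u^*s\|_p\le Ce(v;M)$. The curvature estimate follows from Lemma 7, (4) and (10). ∎

## 6. Sharpness: proof of Theorem 3

The examples use the fact that rapid oscillations of a metric contribute quadratically to its averaged curvature. In general relativity this is called backreaction [B].

Assume $0\in\Omega$, and let $J$ be a bounded open interval containing the projection of $\overline\Omega$ on the $x_1$-axis. For $G=G(x_1)>0$, put $g_G=\operatorname{diag}(1,G,1,\dots,1)$. Up to symmetries, the only nonzero curvature component is
$$R_{1212}(g_G)=-\frac{G''}2+\frac{(G')^2}{4G}. \tag{13}$$

Fix $0\ne\tau\in C_c^\infty(-1,1)$ and define
$$a_j=j^{1/p'}\log j,\qquad t_j(x)=a_je^{-2j}\,\tau(jx)\sin(e^jx),\qquad\mu_j=\int_{\mathbb R}(t_j')^2.$$
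We have $\|t_j^{(i)}\|_\infty\le Ca_je^{(i-2)j}$ for $i=0,1,2$, and $\|t_j''\|_q\le Ca_jj^{-1/q}$. Hence $t_j\to0$ in all the spaces listed in (a). Moreover,
$$\mu_j\asymp\frac{a_j^2e^{-2j}}j,\qquad\|t_j\|_p\le\frac{C\mu_j}{\log j},\qquad\frac{(t_j')^2}{\mu_j}\rightharpoonup\delta_0. \tag{14}$$
Below, $\delta_0(x_1)$ is viewed as a nonzero distribution on $\Omega$.

**Failure of the lower bound.** Take $g_j=g_{1+t_j}$. The identity map gives $e(g_j)\le C\|t_j\|_p=o(\mu_j)$. By (13) and (14),
$$\mu_j^{-1}R_{1212}(g_j)\to\tfrac14\delta_0(x_1)$$
in distributions. So $\|R(g_j)\|_{W^{-2,p}}\ge c\mu_j$ for large $j$.

**Failure of the upper bound.** Let
$$\beta_j(x)=\frac12\int_{-\infty}^x(x-y)\,t_j'(y)^2\,dy,\qquad G_j=1+t_j+\beta_j,\qquad\tilde g_j=g_{G_j}.$$
Then $\beta_j''=(t_j')^2/2$ and $0\le\beta_j'\le\mu_j/2$. Thus $\beta_j\to0$ in $C^2(\overline J)$. Also $\beta_j/\mu_j\to\beta:=\frac12\max\{x,0\}$ uniformly on $J$. By (13),
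$$R_{1212}(\tilde g_j)=-\frac{t_j''}2+\frac14\left[\frac{(t_j'+\beta_j')^2}{G_j}-(t_j')^2\right].$$
The $L^1(J)$ norm of the bracket is at most
$$C\big(\|G_j-1\|_\infty\,\mu_j+\mu_j^{3/2}+\mu_j^2\big)=o(\mu_j).$$
So the bracket has a primitive that is uniformly $o(\mu_j)$. Together with (14), this gives
$$\|R(\tilde g_j)\|_{W^{-2,p}}=o(\mu_j).$$

It remains to show that $e(\tilde g_j)\ge c\mu_j$. For metrics with fixed ellipticity bounds, $\operatorname{dist}(Fg^{-1/2},SO(n))$ is comparable to $\operatorname{dist}(F,SO(n)g^{1/2})$. The triangle inequality therefore gives
$$e(h)\le C\big(e(g)+\|g-h\|_p\big). \tag{15}$$

Fix $\psi\in C^\infty(\overline J)$ and put $h_j=g_{1+\mu_j\psi}$. For large $j$ we have $\|h_j-I\|_{C^2}\le1/2$. The lower bound in Theorem 1 and formula (13) yield
$$e(h_j)\ge c\mu_j\|\psi''\|_{W^{-2,p}(\Omega)}-C_\psi\mu_j^2,$$
with $c$ independent of $\psi$. By (15),
$$\liminf_j\frac{e(\tilde g_j)}{\mu_j}\ge c\|\psi''\|_{W^{-2,p}(\Omega)}-C\|\psi-\beta\|_{L^p(\Omega)}.$$
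Let $\psi\to\beta$ uniformly. The right side tends to $\frac c2\|\delta_0(x_1)\|_{W^{-2,p}(\Omega)}>0$. This proves (a).

**Concentration.** Choose $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For small $\lambda$, set
$$g_{j,\lambda}(x)=I+\chi(x/\lambda)\,t_j(x_1/\lambda)\,e_2\otimes e_2.$$
The identity map gives $e(g_{j,\lambda})\le C\lambda^{n/p}\|t_j\|_p$.

Fix $0\le\phi\in C_c^\infty(B_1)$ with $\phi(0)>0$. For large $j$, the pairing of $R_{1212}(g_{j,\lambda})$ with $\phi(\cdot/\lambda)$ is at least $c\lambda^{n-2}\mu_j$. The $W^{2,p'}$ norm of this test function is at most $C\lambda^{n/p'-2}$. Hence
$$\|R(g_{j,\lambda})\|_{W^{-2,p}}\ge c\lambda^{n/p}\mu_j.$$
Finally, $\|g_{j,\lambda}-I\|_{W^{2,q}}\le C_j\lambda^{n/q-2}$. For $q<n/2$, choosing $\lambda=\lambda_j$ sufficiently small proves (b). ∎

**Remark.** For $n\ge3$, the failure of the lower bound does not depend on the position of the indices of $R$. The metric $\operatorname{diag}(1,e^{2t_j},e^{-2t_j},1,\dots,1)$ has determinant $1$ and scalar curvature exactly $-2(t_j')^2$, while its energy satisfies $e(g)=o(\mu_j)$.

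## 7. Thin bodies: proof of Corollary 5

**Lower bound.** Let $d=\dim S$. On some relatively open subset of $S$ away from $\partial S$, we have $|\nabla^mR|\ge c$. For small $h$, this subset contains the centres of at least $ch^{-d}$ disjoint geodesic balls $B_h(x)\subset S_h$.

In normal coordinates at such a centre, put $g_h(y)=g(hy)$ for $y\in B_1$. These metrics lie in a fixed class $\mathcal G(\Lambda)$, and
$$R(g_h)(y)=h^{m+2}\big(P_x(y)+O(h)\big),\qquad P_x(y)=\frac1{m!}\nabla^mR_x(y,\dots,y).$$
Since the lower derivatives vanish at $x$, the tensor $\nabla^mR_x$ is symmetric in its derivative indices. Norms on polynomials of degree $m$ are equivalent, so $\|P_x\|_{H^{-2}(B_1)}\ge c$.

By Theorem 1, every deformation has energy at least $ch^{n+2m+4}$ on each ball. Sum over the balls and divide by $|S_h|\asymp h^{n-d}$.

**Upper bound.** The ambient tangent bundle restricted to $S$ is flat, because $R=0$ on $S$. Since $S$ is simply connected, this bundle has a parallel, oriented, isometric trivialization $Q$ with values in $\mathbb R^n$. The connection is torsion-free, so the $1$-form $Q|_{TS}$ is closed. Write it as $dF$, and define
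$$u(\exp_x\nu)=F(x)+Q_x\nu.$$

Consider a variation of $(x,\nu)$ in the normal bundle, where $x$ has velocity $X$ and $\nu$ has ambient covariant derivative $Y$. The variation of $u$ is $Q_x(X+Y)$. The variation of $\exp_x\nu$ is $\mathcal J(1)$, where $\mathcal J$ is the Jacobi field along $t\mapsto\exp_x(t\nu)$ with $\mathcal J(0)=X$ and $\mathcal J'(0)=Y$.

Along this geodesic, $|R|\le Ch^m$ and the speed is at most $h$. Writing $\Pi$ for parallel transport, the Jacobi equation gives
$$\mathcal J(1)=\Pi(X+Y)+O(h^{m+2})(|X|+|Y|).$$
The part of $Y$ tangent to $S$ is $O(h|X|)$, so $|X|+|Y|\le C|X+Y|$. Thus $du=Q_x\Pi^{-1}+O(h^{m+2})$ uniformly on $S_h$, and $E_h\le Ch^{2m+4}$. ∎

## References

[B] G. A. Burnett, *The high-frequency limit in general relativity*, J. Math. Phys. 30 (1989).

[CH] A. Čap, K. Hu, *Bounded Poincaré operators for twisted and BGG complexes*, J. Math. Pures Appl. 179 (2023).

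[CDM] S. Conti, G. Dolzmann, S. Müller, *Uniform $W^{2,m}$ approximation of almost isometric maps*, arXiv:2609.37249.

[CS] S. Conti, B. Schweizer, *Rigidity and Gamma convergence for solid-solid phase transitions with SO(2) invariance*, Comm. Pure Appl. Math. 59 (2006).

[CM] M. Costabel, A. McIntosh, *On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains*, Math. Z. 265 (2010).

[FJM] G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002).

[H] P. Hajłasz, *Sobolev spaces on an arbitrary metric space*, Potential Anal. 5 (1996).

[KrM1] M. Kroemer, S. Müller, *Scaling of the elastic energy of small balls for maps between manifolds with different curvature tensors*, preprint (2021).

[KrM2] M. Kroemer, S. Müller, *Non-Euclidean elasticity for rods and almost isometric embeddings of geodesic tubes*, arXiv:2512.00643.

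[KM] R. Kupferman, C. Maor, *Linearization in incompatible elasticity for general ambient spaces*, arXiv:2402.08041.

[KMS] R. Kupferman, C. Maor, A. Shachar, *Reshetnyak rigidity for Riemannian manifolds*, Arch. Ration. Mech. Anal. 231 (2019).

[KS] R. Kupferman, Y. Shamai, *Incompatible elasticity and the immersion of non-flat Riemannian manifolds in Euclidean space*, Israel J. Math. 190 (2012).

[L] M. Lewicka, *Quantitative immersability of Riemann metrics and the infinite hierarchy of prestrained shell models*, Arch. Ration. Mech. Anal. 236 (2020).

[LL] M. Lewicka, D. Lučić, *Dimension reduction for thin films with transversally varying prestrain: the oscillatory and the non-oscillatory case*, Comm. Pure Appl. Math. 73 (2020).

[LM] M. Lewicka, L. Mahadevan, *Geometry, analysis, and morphogenesis: problems and prospects*, Bull. Amer. Math. Soc. 59 (2022); arXiv:2104.08988.

[LP] M. Lewicka, M. R. Pakzad, *Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics*, ESAIM Control Optim. Calc. Var. 17 (2011).

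[LRR] M. Lewicka, A. Raoult, D. Ricciotti, *Plates with incompatible prestrain of high order*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017).

[MS] C. Maor, A. Shachar, *On the role of curvature in the elastic energy of non-Euclidean thin bodies*, J. Elasticity 134 (2019); arXiv:1801.02207.
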